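# Stability of dynamical checkerboard states in Josephson arrays with self-inductance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine where the dynamical checkerboard state of fully frustrated, underdamped Josephson arrays is stable at high voltage. The state exists at every voltage in both square and triangular arrays. In large arrays, however, it is stable only on the upper half of the highest resonant step, and only if the McCumber parameter lies below an explicit threshold. The stability boundary is asymptotically sharp, and the proof covers perturbations of all wavelengths, uniformly in the size of the array.

---

Lattices of driven nonlinear oscillators often support waves that repeat a small pattern across the whole system. Moving vortex lattices and traveling waves in rings of pendula are familiar cases. Symmetry reduces the construction of such a wave to a problem for one cell. It does not say whether the wave will be seen, because a solution that is stable within its cell can be destroyed by a modulation extending over many cells.

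In this paper we solve this problem, at high voltage, for two-dimensional Josephson arrays with half a flux quantum per cell. Barahona *et al.* [1] measured two resonant voltages $V_\pm$ in such arrays. They explained them by assuming a dynamical checkerboard state, reducing the circuit to three pendulum equations, and linearizing. They left the stability of that state open. We remove the assumption for the upper resonance by proving that the state exists and finding the region in which it is stable.

Several earlier studies bear on this question. High-voltage traveling waves were constructed for overdamped arrays in Ref. [2], and the locking of neighboring rows was studied perturbatively in Refs. [3,4]. The steps of inductive ladders and two-row arrays have been matched to linear spectra [5], and the stability range of row-switched states has been estimated without self-fields [6]. The closest work concerns moving vortex lattices in layered superconductors. Koshelev and Aranson [7] derived first-order equations for slow displacements of the layers and found long- and short-wave shear instabilities. Artemenko and Remizov [8] obtained a dispersion relation by keeping two Floquet sidebands. We use counterparts of both ideas, and go further in three respects:

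1. The inertia of the rows and the finite response time of the resonant mode are both retained. Together they give an oscillatory instability whose threshold we find in closed form.
2. No harmonics are discarded, and stability is proved for every wave vector, including those arbitrarily close to the neutral mode.
3. Instability is proved outside the stable window, even when the resonant oscillation is large. One formula covers both lattices.

We use the model and units of Ref. [1]. The damping is $\Gamma=\beta_c^{-1/2}$, where $\beta_c$ is the McCumber parameter, and $\lambda=L_J/L_s$ is the ratio of Josephson to loop inductance. Cell $(n,m)$ has a vertical junction $\phi^{\rm V}_{nm}$ on its left and a horizontal junction $\phi^{\rm H}_{nm}$ below it. The square array has $h=2$ horizontal junctions per cell. In the triangular array, $h=1$, the horizontal junctions with $n+m$ odd are absent and their phases are zero. With

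$$(d\phi)_{nm}=\phi^{\rm V}_{n+1,m}-\phi^{\rm V}_{nm}+\phi^{\rm H}_{nm}-\phi^{\rm H}_{n,m+1},$$

the circuit equations are

$$\ddot\phi+\Gamma\dot\phi+\sin\phi+\lambda\,d^T(d\phi-\pi)=\begin{cases}I&\text{(vertical)},\\0&\text{(horizontal)}.\end{cases}\tag{1}$$

The array is either infinite or periodic, with even numbers of rows and columns. In the periodic case it is the deviation from the state below that is periodic.

A checkerboard state of frequency $\omega$, the normalized voltage per row, is a solution

$$\phi^{\rm V}_{nm}=\xi_{nm}+u(\xi_{nm}),\qquad \phi^{\rm H}_{nm}=-\varphi(\xi_{nm}),\qquad \xi_{nm}=\omega t+\pi(n+m).\tag{2}$$

Here $u$ and $\varphi$ are $2\pi$-periodic, $u$ has zero mean, and $\varphi$ has only odd harmonics. Let $X$ be the space of such pairs $\psi=(u,\sqrt{h/2}\,\varphi)$, with the mean-square norm. Let $\Pi$ project onto odd harmonics, and put $P(p)=p^2+\Gamma p$. Then Eq. (1) becomes

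$$[P(\omega\partial_\xi)+K_1\Pi]\psi+\big(\sin(\xi+u),\ \sqrt{h/2}\,\sin\varphi\big)=(I-\Gamma\omega,\,0),\tag{3}$$

where $K_1$ is the value at $\tau=1$ of

$$K_\tau=4\lambda\begin{pmatrix}1&\tau\\ \tau&\tau^2\end{pmatrix}\ \ (h=2),\qquad K_\tau=\lambda\begin{pmatrix}4&\sqrt8\,\tau\\ \sqrt8\,\tau&2\end{pmatrix}\ \ (h=1).\tag{4}$$

Splitting $u$ into even and odd harmonics recovers the three pendulum equations of Ref. [1].

The top eigenvalue $E(\tau)$ of $K_\tau$ rises from $4\lambda$ at $\tau=0$ to $\omega_0^2=4\lambda/r$ at $\tau=1$, where $r=2/(2+h)$. The lower eigenvalue lies in $[0,2\lambda]$ and vanishes at $\tau=1$. The top eigenvector of $K_1$ is $(\sqrt r,\sqrt{1-r})$. The upper resonance of Ref. [1] satisfies $0<\omega_+^2-\omega_0^2<1$.

It is convenient to define

$$\epsilon=\frac1{\Gamma\omega},\qquad x=\frac{2(\omega_0-\omega)}{\Gamma},\qquad \mu=\frac{2r}{\Gamma^3\omega},\qquad g(x)=\frac{x}{1+x^2}.$$

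For $0\le x\le1$, let $\mu_c(x)$ be given parametrically by

$$\mu_c=\frac{16-\gamma^4}{2\gamma},\qquad g(x)=\frac{16-4\gamma^2-3\gamma^4}{2\gamma(16-\gamma^4)},\qquad 0<\gamma<2.\tag{5}$$

This function increases from $\mu_c(0)\approx4.925$, at $\gamma\approx1.318$, to $\mu_c(1)\approx9.879$, at $\gamma\approx0.790$.

We call a state *stable* if all its Floquet exponents, at all wave vectors, have negative real part, except for a simple zero exponent due to time translation. A stable state is orbitally asymptotically stable in every finite periodic array.

**Theorem.** *A checkerboard state exists for all $\lambda,\Gamma,\omega>0$, and it is unique if $\Gamma\omega>1$. For each $\delta>0$ there is an $\omega_*$ such that the following hold for both lattices and all $\lambda>0$, whenever $\omega\ge\omega_*$, $\Gamma\le1$ and $\Gamma\omega\ge1/4$.*

*(a) If $\delta\le x\le1-\delta$ and $\mu\le\mu_c(x)-\delta$, the checkerboard state is unique and stable.*

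*(b) If $(x,\mu)$ is at distance at least $\delta$ from the region $0\le x\le1$, $0\le\mu\le\mu_c(x)$, every checkerboard state is exponentially unstable in the infinite array and in all periodic arrays with sufficiently many rows.*

We begin with existence, using a fixed-point argument of the kind known for Josephson rings [9]. On $X$ define

$$G(p,\tau)=[P(p+\omega\partial_\xi)+K_\tau\Pi]^{-1}.$$

Since $K_\tau$ is symmetric and ${\rm Im}\,P(ij\omega)=j\Gamma\omega$, both $G(0,\tau)$ and $\partial_\xi G(0,\tau)$ have norm at most $\epsilon$. In particular $G$ is compact. The nonlinear term of Eq. (3), with its mean removed, is bounded on $X$ and has Lipschitz constant at most one. Schauder's theorem therefore gives a solution, and the contraction principle gives uniqueness for $\epsilon<1$. Every solution is $O(\epsilon)$ uniformly in $\xi$.

The mean of Eq. (3) fixes $I$. Multiplying Eq. (3) by $\psi'$ and averaging gives

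$$I-\Gamma\omega=\langle\sin(\xi+u)\rangle=\Gamma\omega\|\psi'\|^2.\tag{6}$$

If (a) or (b) failed, there would be a sequence of counterexamples with $\omega\to\infty$. We pass freely to subsequences, so that each combination of parameters has a limit, possibly infinite. All estimates below are uniform along the sequence. Note that $\epsilon\le4$ and $\omega^{-2}\le\epsilon^2$.

When $x$ is bounded, only the first harmonic of the top mode is resonant. All other eigenvalues of $G(0,1)$ on harmonic $j$ are $O(j^{-2}\omega^{-2})$. Hence, uniformly in $\xi$,

$$u=B\sin(\xi+\alpha)+O(\omega^{-2}),\qquad B\ge0.\tag{7}$$

Let $c_j$ be the Fourier coefficients of $c(\xi)=\cos(\xi+u)$. If also $\epsilon\to0$, one iteration of Eq. (3) gives $u=-r\epsilon\,{\rm Im}[e^{i\xi}/(x+i)]+O(\epsilon^2)$. Therefore

$$I=\Gamma\omega+\frac{r\epsilon}{2(1+x^2)}+O(\epsilon^2),\qquad c_0=\frac{r\epsilon}{2}g(x)+O(\epsilon^2),\qquad c_1=\frac12+O(\epsilon).\tag{8}$$

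The first formula is a Lorentzian of the Eck type [10]. The interval $0<x<1$ runs from its top to its half-height on the low-voltage side.

To prove (b), it suffices to consider perturbations that displace whole rows:

$$\delta\phi^{\rm V}_{nm}=e^{pt+ikm}U_1(\xi_{nm}),\qquad \delta\phi^{\rm H}_{nm}=-\sqrt{2/h}\;e^{pt+ik(m-1/2)}U_2(\xi_{nm}).$$

Here $U_1$ is periodic and $U_2$ has only odd harmonics. Substitution in the linearized Eq. (1) gives

$$[P(p+\omega\partial_\xi)+K_\tau\Pi+C]U=0,\qquad C={\rm diag}(c,\cos\varphi),\qquad \tau=\cos(k/2).$$

Let $\mathcal M$ be this operator compressed to $X$, and let $\tilde c=(c-c_0,0)$. Where $\mathcal M$ is invertible, we can eliminate everything except the mean of $U_1$. Every zero of

$$D(p,\tau)=P(p)+c_0-\langle\tilde c,\mathcal M^{-1}\tilde c\rangle\tag{9}$$

is then a Floquet exponent. Time translation gives $D(0,1)=0$. An exponent with positive real part persists at nearby $k$, so it also occurs in every array with enough rows.

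For real $p\ge0$, $D$ is real and tends to $+\infty$ with $p$. Also, $|P(p+ij\omega)+E|$ increases with $p$ for every $E\ge0$, so bounds on $G$ at $p=0$ hold for all $p\ge0$. This gives a *static criterion*: if $\mathcal M$ is invertible for all $p\ge0$ and $D(0,\tau)<0$, there is a positive exponent. We now examine three voltage ranges.

First, suppose $\omega\le2\omega_0/3$. At most one odd $j_0>0$ satisfies $|j_0\omega-\omega_0|<\omega/2$, and necessarily $j_0\ge3$. On all other harmonics $G(0,1)=O(|j|^{-1}\omega^{-2})$. Thus, up to a uniform error $O(\omega^{-2})$, $u$ is zero or a pure $j_0$th harmonic. Either contributes nothing to $\langle\sin(\xi+u)\rangle$, so Eq. (6) gives $\psi=O(\omega^{-1})$ uniformly.

Let $\hat G=[G^{-1}+{\rm diag}(0,1)]^{-1}$, whose norm is at most $4$, and let $Y$ be ${\rm diag}(\cos\xi,0)$ compressed to $X$. The operator $Y$ exchanges even and odd harmonics, and $\hat G=O(\omega^{-2})$ on the even ones. Hence $(\hat GY)^2=O(\omega^{-2})$. It follows that $1+\hat GY$ and $\mathcal M=\hat G^{-1}+Y+O(\omega^{-1})$ have uniformly bounded inverses for $p\ge0$.

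Equation (3) now reads $(1+\hat GY)\psi=-\hat G(\sin\xi,0)+O(\omega^{-2})$. So $\|\psi\|=O(\omega^{-2})$ and $\tilde c=(\cos\xi,0)+O(\omega^{-2})$.

For $\tau=0$ and $\tau=1$, both $\hat G$ and its adjoint are $O(\omega^{-2})$ on $(\cos\xi,0)$, because $\omega^2\le32\lambda/9$. The resolvent identity then yields

$$\langle\tilde c,\mathcal M^{-1}\tilde c\rangle=\tfrac12{\rm Re}\,G_{11}(\tau)+O(\omega^{-4}),\qquad G_{11}(\tau)=\big[(P_1+K_\tau)^{-1}\big]_{11},\quad P_1=P(i\omega).$$

Subtracting $D(0,1)=0$, we find

$$D(0,0)=\frac12\left[\frac r{\omega_0^2-\omega^2}-\frac1{4\lambda-\omega^2}-\frac{1-r}{\omega^2}\right]+O(\omega^{-3}).\tag{10}$$

The first two terms have a negative sum, so $D(0,0)<0$ and the static criterion applies.

Second, suppose $\omega\ge2\omega_0/3$ and $|x|\to\infty$. Then $\|G(0,1)\|$ is of order $\rho=|P_1+\omega_0^2|^{-1}\le8/|x|$, which tends to zero. For $\tau$ sufficiently near $1$, $\mathcal M$ is invertible for all $p\ge0$. Moreover, $\tilde c=(\cos\xi,0)+O(\rho)$ and $\mathcal M^{-1}=G+O(\rho^2)$. Differentiating Eq. (9) gives

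$$\partial_\tau D(0,1)=\big\langle(\mathcal M^*)^{-1}\tilde c,\ (\partial_\tau K_\tau)\Pi\,\mathcal M^{-1}\tilde c\big\rangle=-\tfrac12{\rm Re}\,G_{11}'(1)+O(\lambda^2\rho^3/\omega^2).\tag{11}$$

The error bound is immediate when $\lambda$ is of order $\omega^2$. When $\lambda/\omega^2\to0$, we use the fact that $\partial_\tau K_\tau$ has no $11$ entry. Each term therefore contains the horizontal component of $\mathcal M^{-1}\tilde c$ or $(\mathcal M^*)^{-1}\tilde c$. By the horizontal equation, that component and its error are smaller than their vertical counterparts by a factor $O(\lambda/\omega^2)$.

From Eq. (4),

$$G_{11}'(1)=\frac{32\lambda^2}{P_1(P_1+\omega_0^2)^2}\ \ (h=2),\qquad G_{11}'(1)=\frac{16\lambda^2(P_1+2\lambda)}{P_1^2(P_1+\omega_0^2)^2}\ \ (h=1).$$

Here $P_1\sim-\omega^2$, the factor $P_1+\omega_0^2$ is asymptotically real, and $\omega^2\ge8\lambda/3$. Both expressions are thus asymptotically negative and of order $\lambda^2\rho^2/\omega^2$. Hence $D(0,\tau)<0$ just below $\tau=1$, and the state is unstable.

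Third, suppose $x$ is bounded. Put

$$z=p+\Gamma/2,\qquad \zeta={\rm Re}\,z,\qquad \Delta=\sqrt{E(\tau)-\Gamma^2/4}-\omega.$$

By lowering $\tau$ we can give $\Delta$ any bounded value below $\Gamma x/2+O(\Gamma^2/\omega)$. Let $z$ and $\Delta$ be bounded, with $\omega\zeta\to\infty$.

On harmonics $\pm1$ the top mode contributes the eigenvalue $[(\Delta\pm iz)(2\omega+\Delta\mp iz)]^{-1}$ to $G$. All other eigenvalues are $O(\omega^{-2})$. The top eigenvector is within $O(\omega^{-1})$ of its value at $\tau=1$, and $\mathcal M^{-1}=G+O((\omega\zeta)^{-2})$. Therefore

$$D=z^2+A-\frac{b\Delta}{z^2+\Delta^2}+O\big((\omega\zeta)^{-2}\big),\qquad A=c_0-\frac{\Gamma^2}4,\qquad b=\frac{r|c_1|^2}{\omega}.\tag{12}$$

Consider the case $\mu\to\infty$, in which the amplitude $B$ need not be small. Equations (6) and (7) give the Bessel-function bound

$$\Gamma\omega B^2/(2r)\le|J_1(B)|+o(1).$$

Since $|J_1|<0.582$, $r\le2/3$ and $\Gamma\omega\ge1/4$, we have $B<1.77$. This lies below the first zero, $1.841$, of $J_1'$. Now $2c_1=J_0(B)+e^{2i\alpha}J_2(B)+o(1)$, so $|c_1|\ge J_1'(B)-o(1)$ is bounded away from zero.

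Consequently $\ell=b^{1/3}$ is of order $\omega^{-1/3}$, and $\Gamma/\ell\to0$. There are three possibilities.

- If $A/\ell^2\to A_0$, take $z=\ell Z$ and $\Delta=-\ell\eta$. Then $D/\ell^2\to Z^2+A_0+\eta/(Z^2+\eta^2)$. For $A_0<0$, the choice $\eta=2/|A_0|$ gives a positive root. For $A_0=0$ take $\eta=1$, and for $A_0>0$ take $\eta=\sqrt{A_0}$. Both choices give nonreal $Z^2$, hence a root with ${\rm Re}\,Z>0$.
- If $A/\ell^2\to-\infty$, take $z=|A|^{1/2}Z$ and $\Delta=-|A|^{1/2}$. Then $D/|A|\to Z^2-1$.
- If $A/\ell^2\to+\infty$, take $\Delta=-\sqrt A$ and $z=i\sqrt A+\zeta_0Z$, with $\zeta_0^2=b/(4\sqrt A)$. Then $D/(2i\sqrt A\,\zeta_0)\to Z-1/Z$, with the remainder in Eq. (12) contributing $O(\omega^{-1/2})$. Since $A\le c_0=O(\epsilon)$, we have $(\zeta_0/\Gamma)^4\ge{\rm const}\cdot\mu\to\infty$.

In each case the convergence is locally uniform in ${\rm Re}\,Z>0$. Hurwitz's theorem gives a zero of $D$ with $\zeta\gg\Gamma$, so ${\rm Re}\,p>0$.

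If instead $\mu$ is bounded, then $\epsilon^3=\mu/(2r\omega^2)\to0$. Set $p=\Gamma s/2$ and $\Delta=\Gamma y/2$. For bounded $y$ and bounded $s$ with ${\rm Re}\,s\ge0$, Eqs. (8) and (12) give

$$\frac{2D}{r\epsilon}=\frac{s(s+2)}\mu+g(x)-\frac y{y^2+(1+s)^2}+O(\epsilon).\tag{13}$$

When the limit of $x$ lies outside $[0,1]$, there is a $y<x$ with $g(y)>g(x)$, and the static criterion applies.

The remaining range $0\le x\le1$ is governed by

$$s(s+2)+\nu+\mu\left[g(x)-\frac y{y^2+(1+s)^2}\right]=0,\qquad y\le x.\tag{14}$$

We have included a stiffness $\nu\ge0$, which vanishes for row displacements but will be needed for general perturbations. Equation (14) has the form of Nishikawa's relation for parametrically coupled waves [11]. With $W=(1+s)^2$ and $a=\nu+\mu g(x)$, it is the quadratic

$$(W+a-1)(W+y^2)-\mu y=0.$$

The half-plane ${\rm Re}\,s\ge0$ corresponds to ${\rm Re}\,W+({\rm Im}\,W)^2/4\ge1$.

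The quadratic increases for real $W\ge1$, and its value at $W=1$ is $(1+y^2)\{\nu+\mu[g(x)-g(y)]\}$. For $0<x<1$, therefore, the only real root $W\ge1$ occurs at $s=\nu=0$, $y=x$.

Nonreal roots require $y=-\eta<0$, and they obey

$$2\,{\rm Re}\,W=1-a-\eta^2,\qquad 4({\rm Im}\,W)^2=4\mu\eta-(a-1-\eta^2)^2.$$

Such a root exists and has ${\rm Re}\,s\ge0$ exactly when

$$\mu\ge\frac{(a+3-\eta^2)^2+16\eta^2}{4\eta},\tag{15}$$

and strict inequality corresponds to ${\rm Re}\,s>0$.

Let $T(a)$ be the minimum of the right side over $\eta>0$. With $\gamma=(a+3-\eta^2)/(2\eta)$, the stationarity condition is $\gamma^2+2\eta\gamma=4$. Its negative root would require $a+3<0$. Hence $0<\gamma<2$, and

$$T=\frac{16-\gamma^4}{2\gamma},\qquad a=\frac{16-4\gamma^2-3\gamma^4}{4\gamma^2},\qquad T'(a)=\gamma.$$

Because $T$ increases, $\nu=0$ is the least stable case. Because $g\le1/2$ and $T=O(\sqrt a)$ for large $a$, the function $\mu-T(\mu g(x))$ increases strictly through a single zero. That zero is $\mu_c(x)$ of Eq. (5).

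For $\mu>\mu_c(x)$, Eq. (14) thus has a root with ${\rm Re}\,s>0$ at $\nu=0$ and some $y<0$. Hurwitz's theorem and Eq. (13) complete the proof of (b). We have also established the following.

$(\ast)$ *For $0<x<1$ and $0<\mu<\mu_c(x)$, the only solution of Eq. (14) with ${\rm Re}\,s\ge0$ is $s=\nu=0$, $y=x$.*

We turn to (a), for which all perturbations must be considered. Here $\epsilon\to0$, so the state is unique, and the limiting parameters satisfy $0<x<1$ and $\mu<\mu_c(x)$.

A unit cell contains two vertical junctions, numbered 1 and 2, and $h$ horizontal ones. Write a perturbation as $e^{pt+i\mathbf k\cdot\mathbf R}U(\omega t)$, where $\mathbf R$ is the midpoint of the junction and $U$ is periodic with $2+h$ components. We may take $|k_1|\le\pi/2$, $|k_2|\le\pi$ and $|{\rm Im}\,p|\le\omega/2$. The fluxes in the two plaquettes are

$$d(\mathbf k)w=\begin{pmatrix}e^{ik_1/2}w_2-e^{-ik_1/2}w_1+e^{-ik_2/2}w_3-e^{ik_2/2}w_4\\ e^{ik_1/2}w_1-e^{-ik_1/2}w_2+e^{-ik_2/2}w_4-e^{ik_2/2}w_3\end{pmatrix},\tag{16}$$

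with $w_4$ omitted for $h=1$.

The matrix $K(\mathbf k)=\lambda\,d(-\mathbf k)^Td(\mathbf k)$ is entire and even in $\mathbf k$. Its nonzero eigenvalues are among $\lambda(2+h\pm|f|)$, where $f=2\cos k_1+2\cos k_2$ for $h=2$ and $f=2\cos k_1+e^{ik_2}$ for $h=1$. The largest eigenvalue equals $\omega_0^2$ only at $\mathbf k=0$. Near that point it is $\omega_0^2[1-q(\mathbf k)+O(|\mathbf k|^4)]$, with $q=(k_1^2+k_2^2)/8$ or $q=(3k_1^2+k_2^2)/18$, respectively. We rescale $\mathbf k=\sqrt{\Gamma/\omega}\,\boldsymbol\kappa$.

The Josephson term is now

$$C=\Pi_{\rm H}+S\cos\xi+O(\epsilon),\qquad \langle C\rangle=\Pi_{\rm H}+c_0(1-\Pi_{\rm H})+O(\epsilon^2),$$

where $\Pi_{\rm H}$ projects onto the horizontal components and $S={\rm diag}(1,-1,0,\dots)$.

Suppose ${\rm Re}\,p\ge0$. For $j\ne0$ we have $|{\rm Im}\,P(p+ij\omega)|\ge\Gamma\omega/2$, so $G_j=[P(p+ij\omega)+K(\mathbf k)]^{-1}$ has norm at most $2\epsilon$. All nonzero harmonics can therefore be eliminated by a convergent Neumann series. The mean $w$ of $U$, normalized to $|w|=1$, satisfies

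$$\left[P(p)+K(\mathbf k)+\Pi_{\rm H}+\frac{r\epsilon}2F\right]w=0,\qquad F=g(x)(1-\Pi_{\rm H})-\frac{S(G_1+G_{-1})S}{2r\epsilon}+O(\epsilon).\tag{17}$$

The matrix $F$ is uniformly bounded. Define $\hat s=s/\mu$ and $\hat\nu=2w^*(K+\Pi_{\rm H})w/(r\epsilon)\ge0$. Then

$$\hat s(s+2)+\hat\nu+w^*Fw=0.\tag{18}$$

The imaginary part of Eq. (18) bounds ${\rm Im}\,\hat s$. The real part then bounds ${\rm Re}\,\hat s$ and $\hat\nu$.

Let $\mathbf e=(1,1,0,\dots)/\sqrt2$, and let $w_\perp$ be the part of $w$ orthogonal to $\mathbf e$. The horizontal components of $w$ are $O(\sqrt{\epsilon\hat\nu})$, and so is $d(\mathbf k)w$. The difference of the two fluxes in Eq. (16) is $2\cos(k_1/2)(w_2-w_1)$ plus horizontal terms. Hence

$$|w_\perp|^2=O(\epsilon\hat\nu).\tag{19}$$

If $|\boldsymbol\kappa|\to\infty$, then $G_{\pm1}=o(\epsilon)$. Equation (18) tends to $\hat s(s+2)+\hat\nu+g(x)=0$, which has no root with ${\rm Re}\,\hat s\ge0$.

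So $\boldsymbol\kappa$ is bounded. The squared overlap of $S\mathbf e$ with the top eigenvector of $K(0)$ is $r$, and thus

$$\mathbf e^*F\mathbf e\to g(x)-\frac y{y^2+(1+s)^2},\qquad y=x-q(\boldsymbol\kappa).\tag{20}$$

For a positive limit of $\mu$, Eq. (18) tends to Eq. (14) with $\nu=\mu\hat\nu$, and $(\ast)$ applies. For $\mu\to0$, it tends to $2\hat s+\hat\nu+g(x)-g(y)=0$. In both cases we conclude that $\hat s$, $\hat\nu$ and $\boldsymbol\kappa$ tend to zero.

It remains to exclude exponents that approach the neutral mode. Evenness gives $K(\mathbf k)-K(0)=O(\Gamma\omega|\boldsymbol\kappa|^2)$, also for small complex $\boldsymbol\kappa$. The bound $G_j=O(\epsilon)$ therefore persists in a fixed complex neighborhood of $(s,\boldsymbol\kappa)=(0,0)$. There $F$ is analytic, uniformly bounded, and even in $\boldsymbol\kappa$. By Montel's theorem, the Taylor coefficients of $\mathbf e^*F\mathbf e$ converge to those of Eq. (20).

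Two exact identities hold at the origin. The time derivative of the checkerboard has mean proportional to $\mathbf e$, and $[K(0)+\Pi_{\rm H}]\mathbf e=0$, so $F(0,0)\mathbf e=0$. Next, the reflection $Q=2\mathbf e\mathbf e^*-1$ commutes with $K(0)$ and satisfies $QC(\xi)Q=C(\xi+\pi)$. It therefore commutes with $F(s,0)$, which gives $\mathbf e^*F(0,0)=0$.

Expanding Eq. (18) with these identities and Eq. (19), we obtain

$$\left[2+\frac{2\mu x}{(1+x^2)^2}\right]\hat s+\hat\nu+g'(x)\,q(\boldsymbol\kappa)=o\big(|\hat s|+\hat\nu+|\boldsymbol\kappa|^2\big).\tag{21}$$

The bracket and $g'(x)$ are positive and bounded away from zero. Since ${\rm Re}\,\hat s\ge0$, the modulus of the left side is at least a constant times $|\hat s|+\hat\nu+|\boldsymbol\kappa|^2$. Hence $p=0$ and $\mathbf k=0$ exactly, far enough along the sequence.

At $\mathbf k=0$ the matrix in Eq. (17) commutes with $Q$. Its $\mathbf e$ entry has a simple zero at $p=0$, and its block orthogonal to $\mathbf e$ is invertible. The zero exponent is therefore simple. This proves (a).

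The result can be restated in terms of fabrication parameters. On the step, $\mu^2\sim r^3\beta_c^3/\lambda$. To leading order as $\lambda\to\infty$, and within the range of the theorem, a large array has a stable checkerboard somewhere on the step precisely when

$$\beta_c<9.21\,\lambda^{1/3}\ \ \text{(square)},\qquad \beta_c<6.91\,\lambda^{1/3}\ \ \text{(triangular)}.\tag{22}$$

The entire upper half is stable below $5.79\,\lambda^{1/3}$ and $4.34\,\lambda^{1/3}$, respectively. Between the two thresholds the stable interval shrinks toward the half-height point. The lower half is unstable even though its differential resistance is positive. The range $V_-\ll V\le2V_+/3$ is unstable to the mode $k=\pi$ of Eq. (10), which displaces alternate rows toward the striped, or ribbon, arrangement discussed in Refs. [1,12].

The two mechanisms have a simple interpretation. The checkerboard drives the highest electromagnetic mode of the lattice, so a modulation of the rows couples it only to lower modes. Static shear grows if one of those modes has a larger reactive response, $g(y)>g(x)$, and this is avoided only for $0\le x\le1$. Even there, the checkerboard can decay into a lower electromagnetic mode and a slow shear oscillation. Equation (15) is the threshold at which that decay overcomes damping.

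The analysis of the step also accommodates a nearest-neighbor mutual inductance ratio $0\le M<1/4$ in the square array. The operator $L=d^Td$ is then replaced by $L(1-4M+ML)^{-1}$, an increasing analytic function of $L$ that vanishes linearly at zero. Its eigenvectors, evenness and nondegenerate band maximum are unchanged. All the arguments for bounded $x$ therefore hold with $\omega_0^2=8\lambda/(1+4M)$. This justifies, on the step, the effective inductance proposed in Ref. [1].

Finally, we note the limits of the result. The theorem is asymptotic in $\omega$, and we have not estimated $\omega_*$. It does not settle stability at the lower resonance, where $\omega<1$, nor does it treat open edges or the states that replace an unstable checkerboard. In particular, it cannot be applied directly to the $7\times7$ sample of Ref. [1], for which $\omega_0\approx2.7$. A direct test would use large, moderately shunted arrays of small inductance, and would look for sidebands on the Josephson line as $\beta_c$ crosses the boundary in Eq. (5).

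---

[1] M. Barahona, E. Trías, T. P. Orlando, A. E. Duwel, H. S. J. van der Zant, S. Watanabe, and S. H. Strogatz, Phys. Rev. B **55**, R11989 (1997).

[2] I. F. Marino and T. C. Halsey, Phys. Rev. B **50**, 6289 (1994).

[3] G. Filatrella and K. Wiesenfeld, J. Appl. Phys. **78**, 1878 (1995).

[4] M. Basler, W. Krech, and K. Yu. Platov, IEEE Trans. Appl. Supercond. **7**, 3130 (1997).

[5] P. Caputo *et al.*, Phys. Rev. B **59**, 14050 (1999); P. Caputo, M. V. Fistul, and A. V. Ustinov, arXiv:cond-mat/0011237.

[6] M. Barahona and S. Watanabe, Phys. Rev. B **57**, 10893 (1998).

[7] A. E. Koshelev and I. Aranson, Phys. Rev. B **64**, 174508 (2001).

[8] S. N. Artemenko and S. V. Remizov, arXiv:cond-mat/0211019.

[9] R. Mirollo and N. Rosen, SIAM J. Appl. Math. **60**, 1471 (2000); G. Katriel, SIAM J. Math. Anal. **36**, 1434 (2005).

[10] R. E. Eck, D. J. Scalapino, and B. N. Taylor, Phys. Rev. Lett. **13**, 15 (1964).

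[11] K. Nishikawa, J. Phys. Soc. Jpn. **24**, 916 (1968).

[12] S. P. Yukon and N. C. Lin, IEEE Trans. Appl. Supercond. **7**, 3115 (1997).
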